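# Markov duality for the stochastic $U_q(A_n^{(1)})$ vertex model on a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuan proved a Markov duality for the multi-species higher spin stochastic vertex model on the line, and asked whether it holds with periodic or open boundary conditions. We prove that it holds on a ring, for all ranks, spins and inhomogeneities, once the duality function is multiplied by an explicit exponential of the currents. We show that the elements of $U_q^-(A_n^{(1)})$ whose dualities survive on a sufficiently large ring are exactly the singular vectors of critical-level Verma modules. We also determine exactly which particle numbers and current weights admit a nonzero ring duality of any form.

## 1. Introduction

### Previous results

The main theorem of Kuan [K1, Theorem 4.5] concerns the stochastic vertex model of [KMMO]. It attaches to each $u\in U_q(A_n^{(1)})$ a function that intertwines one row of the model with its mirror image. This gives Markov dualities on $\mathbb Z$ and on a closed segment [K1, Theorem 4.10, Proposition 4.12]. Remark 4.8 of [K1] explains that the method fails for periodic and open boundaries, and leaves both cases open.

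Later work produced further duality functions [Lin, K2], orthogonal dualities [FKZ] and dynamic dualities [KZ]. These results concern the line, a closed segment, or a half-line with fully packed input [K2].

On the ring, the corresponding results I know are in rank one and spin $1/2$. Pasquier and Saleur [PS] found that powers of the $U_q(\mathfrak{sl}_2)$ generators intertwine XXZ chains with special twists; see also [MS, PiS]. Schütz [S] deduced a duality for the current-weighted single-species periodic ASEP.

### New results

1. **Theorem 1** proves Kuan's explicit duality on the ring, for every rank, all horizontal and vertical spins, and all inhomogeneities. Corollary 8 deduces ring dualities for the multi-species ASEP, $q$-Hahn and $q$-Boson processes. Schütz's duality corresponds to the one-species ASEP case.
2. **Theorem 2** is the periodic counterpart of Kuan's algebraic theorem. It gives a criterion for $u\in U_q^-(A_n^{(1)})$ to produce a ring duality. The criterion is sufficient on every ring and necessary on large rings.
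3. **Theorem 3** is a necessary and sufficient condition for a nonzero ring duality to exist, with no assumption on its form.

Proposition 9 treats open boundaries, in the sense of [K1], with an arbitrary input law. Boundaries defined by reflection matrices are not considered.

The use of powers of one generator at a resonant twist comes from [PS]. The intervals below and their uncrossing are modelled on Zelevinsky's segments [Z], and the link with Verma modules is in the spirit of [AS]. Weyl group symmetries like that of Lemma 7 are known from the dynamical Weyl group [EV] and the Bethe ansatz [MV, LT]. We give a direct proof that needs no genericity assumption.

## 2. The model and the theorems

### 2.1 Notation

Fix $n\ge1$ and $q>0$ with $q\ne1$, and put $\tau=q^2$. Write $[k]=(q^k-q^{-k})/(q-q^{-1})$, and let $\left[{k\atop j}\right]$ be the corresponding binomial coefficient. Write $(x;\tau)_k=\prod_{j=0}^{k-1}(1-x\tau^j)$.

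There are $n+1$ colours, and colour $n+1$ denotes holes. Let $\mathcal B_m$ be the set of $\alpha\in\mathbb Z_{\ge0}^{n+1}$ with coordinate sum $m$, and let $\Omega=m\epsilon_{n+1}$ be the empty state. We write $\alpha_{\le i}$, $\alpha_{<i}$ for partial sums, and $\alpha'=(\alpha_{n+1},\dots,\alpha_1)$. Put
$$\chi(\alpha,\beta)=\sum_{i<j}\alpha_i\beta_j,\qquad \omega(\alpha,\beta)=\chi(\alpha,\beta')=\sum_{i+j\le n+1}\alpha_i\beta_j .$$

We use the conventions of [KMMO, K1]. The algebra $U=U_q(A_n^{(1)})$ has generators $e_i,f_i,k_i^{\pm1}$, $i\in\mathbb Z/(n+1)$, with $[e_i,f_j]=\delta_{ij}(k_i-k_i^{-1})/(q-q^{-1})$ and
$$\Delta e_i=1\otimes e_i+e_i\otimes k_i,\qquad \Delta f_i=f_i\otimes1+k_i^{-1}\otimes f_i,\qquad \Delta k_i=k_i\otimes k_i .$$
Let $U^-$ be the subalgebra generated by the $f_i$, and put $h_i=\epsilon_i-\epsilon_{i+1}$. The module $V_m^w$ has basis $|\alpha\rangle$, $\alpha\in\mathcal B_m$, with
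$$e_i|\alpha\rangle=w^{\delta_{i0}}[\alpha_i]\,|\alpha-h_i\rangle,\quad f_i|\alpha\rangle=w^{-\delta_{i0}}[\alpha_{i+1}]\,|\alpha+h_i\rangle,\quad k_i|\alpha\rangle=q^{-h_i\cdot\alpha}|\alpha\rangle .$$
The vector $|\alpha\rangle$ has weight $\alpha$. The subspace of weight $N$ in a module $Y$ is denoted $Y[N]$.

We use the following facts from [KMMO] and [K1, §2.2, Remark 3.1, Theorem 3.4, Proposition 3.6].

**(R1)** There is a weight-preserving $U$-intertwiner
$$\check R(z/w):V_l^z\otimes V_m^w\to V_m^w\otimes V_l^z,\qquad |\alpha,\beta\rangle\mapsto\sum_{\gamma,\delta} R_{\alpha\beta}^{\gamma\delta}\,|\delta,\gamma\rangle,$$
normalised by $R_{\Omega\Omega}^{\Omega\Omega}=1$. It is rational in $z/w$, generically invertible, and satisfies the Yang–Baxter equation. If $l=m$, then $\check R(1)=\mathrm{id}$.

**(R2)** With $B(\alpha)=\prod_i(\tau;\tau)_{\alpha_i}$, we have $B(\gamma)B(\delta)R_{\alpha\beta}^{\gamma\delta}=B(\alpha)B(\beta)R_{\gamma'\delta'}^{\alpha'\beta'}$.

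**(R3)** The weights $S_{\alpha\beta}^{\gamma\delta}=q^{\chi(\delta,\gamma)-\chi(\alpha,\beta)}R_{\alpha\beta}^{\gamma\delta}$ sum to $1$ over $(\gamma,\delta)$. The weights $S(z)$ are nonnegative if $q>1$ and $0\le z\le q^{2-l-m}$, or if $q<1$ and $z\ge q^{2-l-m}$. We call $\alpha$ and $\gamma$ the incoming and outgoing *carrier*.

**(R4)** (Fusion.) The weights $S(z)$ arise as follows. List the $l$ colours of $\alpha$ in a random order, whose law does not depend on $z$. Send them through the site one at a time, using $l=1$ weights with spectral parameters in $zq^{\mathbb Z}$. Then forget the order of the outputs.

For $l=1$ the limits at $z=0$ and $z=\infty$ are finite, and
$$S(\infty)_{\epsilon_j\beta}^{\epsilon_k\delta}=0\ \ (k>j),\qquad S(\infty)_{\epsilon_j\beta}^{\epsilon_j\beta}=\tau^{\beta_{<j}},$$
$$S(0)_{\epsilon_j\beta}^{\epsilon_k\delta}=0\ \ (k<j),\qquad S(0)_{\epsilon_j\beta}^{\epsilon_j\beta}=\tau^{\beta_{\le j}-m}.$$

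### 2.2 The ring

Fix capacities $m_1,\dots,m_L\ge1$ with sum $\bar m$, and parameters $w_1,\dots,w_L>0$. A configuration is $\eta=(\eta^1,\dots,\eta^L)$ with $\eta^x\in\mathcal B_{m_x}$. For $N\in\mathcal B_{\bar m}$, let $\mathcal X_N$ be the set of configurations with $\sum_x\eta^x=N$.

Consider a row with incoming carrier $\alpha\in\mathcal B_l$ and outgoing carrier $\gamma$. Its weight, for motion to the right and to the left respectively, is
$$W(\alpha,\eta;\zeta,\gamma)=\sum_{\alpha^0=\alpha,\ \alpha^L=\gamma}\ \prod_{x}S(z/w_x)_{\alpha^{x-1}\eta^x}^{\alpha^x\zeta^x},$$
$$\widetilde W(\alpha,\xi;\sigma,\gamma)=\sum_{\alpha^L=\alpha,\ \alpha^0=\gamma}\ \prod_{x}S(z/w_x)_{\alpha^{x}\xi^x}^{\alpha^{x-1}\sigma^x}.$$
The sums run over $\alpha^1,\dots,\alpha^{L-1}\in\mathcal B_l$.

On the ring we set $\gamma=\alpha$. Then $\alpha$ is the current through the bond joining $L$ and $1$. For *tilts* $s,r\in\mathbb R^{n+1}$, put
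$$P_s(\eta,\zeta)=\sum_{\alpha\in\mathcal B_l}\tau^{s\cdot\alpha}W(\alpha,\eta;\zeta,\alpha),\qquad Q_r(\xi,\sigma)=\sum_{\alpha\in\mathcal B_l}\tau^{r\cdot\alpha}\widetilde W(\alpha,\xi;\sigma,\alpha).$$

A **ring duality of type $(N,s;K,r)$** is a matrix $H$ on $\mathcal X_N\times\mathcal X_K$ such that $P_sH=HQ_r^{\mathsf T}$ for all $l\ge1$, identically in $z$.

### 2.3 The explicit duality

With $\mu_x=\tau^{-m_x}$, define
$$D(\eta,\xi)=\tau^{-\sum_{x\le y}\omega(\eta^x,\xi^y)}\prod_{x=1}^Ld_{\mu_x}(\eta^x,\xi^x),\qquad d_\mu(\alpha,\beta)=\frac{\prod_{j=1}^n(\mu\tau^{\alpha_{\le n+1-j}+\beta_{<j}};\tau)_{\beta_j}}{(\mu;\tau)_{\beta_{\le n}}}.\tag{1}$$
This is Kuan's function, up to a constant on each $\mathcal X_N\times\mathcal X_K$ (see Lemma 6).

**Theorem 1.** Let $N,K\in\mathcal B_{\bar m}$.

(a) Define $s,r$ by $s\cdot\alpha=\omega(\alpha,K)$ and $r\cdot\alpha=\omega(N,\alpha)$. Then $D$ is a ring duality of type $(N,s;K,r)$.

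(b) On $\mathcal X_N$, every row of $P_0$ and of $Q_0$ has sum
$$Z_N=\sum_{\alpha\in\mathcal B_l}\tau^{\omega(N,\alpha)}\prod_xS(z/w_x)_{\alpha\Omega}^{\alpha\Omega}.$$

(c) Suppose that all vertex weights are nonnegative. Let $(\eta_t,J_t)$ be the Markov chain on $\mathcal X_N\times\mathbb Z^{n+1}$ that moves from $(\eta,J)$ to $(\zeta,J+\alpha)$ with probability $W(\alpha,\eta;\zeta,\alpha)/Z_N$. Define $(\xi_t,\tilde J_t)$ on $\mathcal X_K\times\mathbb Z^{n+1}$ in the same way from $\widetilde W$. These chains are Markov dual with respect to
$$Z_N^{\mathbf 1\cdot J/l}\;Z_K^{\mathbf 1\cdot\tilde J/l}\;\tau^{\omega(J,K)+\omega(N,\tilde J)}\,D(\eta,\xi),\qquad \mathbf 1=(1,\dots,1).$$
In particular, if $J_0=\tilde J_0=0$, then for all $t$,
$$Z_N^t\,\mathbb E_\eta\!\left[\tau^{\omega(J_t,K)}D(\eta_t,\xi)\right]=Z_K^t\,\mathbb E_\xi\!\left[\tau^{\omega(N,\tilde J_t)}D(\eta,\xi_t)\right].\tag{2}$$

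The currents cannot be omitted. Take $n=l=m_x=1$, $w_x=z$ and $L\ge3$. Both chains are then deterministic rotations, and $Z_N=Z_K=1$. Let $\eta$ be one particle at $L$, and let $\xi$ be one particle at $2$. After one step, $D(\eta_1,\xi)=\tau^{-1}$, whereas $D(\eta,\xi_1)=1$.

### 2.4 Classification

Attach to $(N,s)$ the intervals $[a_i,b_i]$, $1\le i\le n+1$, where
$$a_i=s_i+N_{<i},\qquad b_i=s_i+N_{\le i}.$$
Define $\tilde a,\tilde b$ in the same way from $(K,r)$.

Let $V=V_{m_1}^{w_1}\otimes\dots\otimes V_{m_L}^{w_L}$. For any sequence of sites put
$$G(\eta)=q^{-\sum_{x<y}\chi(\eta^x,\eta^y)},\qquad B(\eta)=\prod_xB(\eta^x).$$
For a linear map $A:V[N]\to V[K']$, define
$$D_A(\eta,\xi)=B(\xi)\,G(\xi')\,\langle\xi'|A|\eta\rangle\,G(\eta).$$
Here $\xi'$ reverses the colours at every site. For $u\in U$, the function $D_u$ is the one in Kuan's main theorem [K1, Proposition 4.1(b)].

Let $v_b$ generate the Verma module of $U$ with
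$$e_iv_b=0,\qquad k_iv_b=q^{\,b_{i+1}-b_i-1}v_b\qquad(i\in\mathbb Z/(n+1)).$$
The product of the $k_i$ acts by $q^{-(n+1)}$, so this module has critical level. A vector is *singular* if every $e_i$ kills it.

**Theorem 2.** Let $0\ne u\in U^-$ be homogeneous of degree $p_i$ in $f_i$. Put $\nu=\sum_ip_ih_i$, and suppose $K'=N+\nu$. Assume that $p_0=0$ or that $q$ is transcendental.

(a) If $\tilde a'=a$ and $uv_b$ is singular, then $D_u$ is a ring duality of type $(N,s;K,r)$.

(b) The converse holds under the following conditions:

- $L>\sum_ip_i$, and $N_{i+1}\ge p_i+m_1$ for $0\le i\le n$;
- $\check R(w_1/w_x)$ is finite and invertible on $V_{m_1}^{w_1}\otimes V_{m_x}^{w_x}$ for all $x\ge2$.

The last condition holds for generic $w$, and also for a homogeneous ring.

**Theorem 3.** For arbitrary $L$, capacities and parameters $w_x$, a nonzero ring duality of type $(N,s;K,r)$ exists if and only if $\tilde a$ is a permutation of $a$ and $\tilde b$ is a permutation of $b$.

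The two permutations may differ. Unlike (1), the duality supplied by Theorem 3 may depend on the $w_x$.

## 3. From dualities to intertwiners

Let $\mathcal R:V_l^z\otimes V\to V\otimes V_l^z$ be the product of the maps $\check R(z/w_x)$. It is a $U$-intertwiner, and
$$W(\alpha,\eta;\zeta,\gamma)=\frac{G(\alpha,\eta)}{G(\zeta,\gamma)}\,\langle\zeta,\gamma|\mathcal R|\alpha,\eta\rangle,\tag{3}$$
$$\widetilde W(\alpha,\xi;\sigma,\gamma)=\frac{B(\xi,\alpha)\,G(\xi',\alpha')}{B(\gamma,\sigma)\,G(\gamma',\sigma')}\,\langle\xi',\alpha'|\mathcal R|\gamma',\sigma'\rangle.\tag{4}$$
For $L=1$ these formulas follow from (R2), (R3) and $\chi(\beta',\alpha')=\chi(\alpha,\beta)$. For general $L$ the prefactors telescope. Indeed, replacing two adjacent entries by two entries with the same sum changes $G$ only through the factor belonging to that pair.

For $\theta\in\mathbb R^{n+1}$, define an operator $T_\theta=T_\theta(l,z)$ on $V$ by
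$$\langle\zeta|T_\theta|\eta\rangle=\sum_{\alpha\in\mathcal B_l}q^{\theta\cdot\alpha}\langle\zeta,\alpha|\mathcal R|\alpha,\eta\rangle .$$
Let $T_{a,b}$ be the restriction of $T_{a+b-\bar m\mathbf 1}$ to $V[b-a]$.

**Lemma 4.** $D_A$ is a ring duality of type $(N,s;K,r)$ if and only if $AT_{a,b}=T_{\tilde a',\tilde b'}A$ for all $l,z$.

*Proof.* For $\eta,\zeta\in\mathcal X_N$ we have $G(\alpha,\eta)=q^{-\chi(\alpha,N)}G(\eta)$ and $G(\zeta,\alpha)=q^{-\chi(N,\alpha)}G(\zeta)$. Also
$$2s\cdot\alpha+\chi(N,\alpha)-\chi(\alpha,N)=(a+b-\bar m\mathbf 1)\cdot\alpha .$$
Inserting this in (3), and doing the same in (4), gives
$$P_s(\eta,\zeta)=\frac{G(\eta)}{G(\zeta)}\langle\zeta|T_{a,b}|\eta\rangle,\qquad Q_r(\xi,\sigma)=\frac{B(\xi)G(\xi')}{B(\sigma)G(\sigma')}\langle\xi'|T_{\tilde a',\tilde b'}|\sigma'\rangle .$$
Hence $P_sD_A=D_{AT_{a,b}}$ and $D_AQ_r^{\mathsf T}=D_{T_{\tilde a',\tilde b'}A}$. Finally, $A\mapsto D_A$ is a linear bijection onto the matrices on $\mathcal X_N\times\mathcal X_K$. ∎

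## 4. Symmetries that survive the trace

Write $\bar\Delta u=\sum u_1\otimes u_2$ for the twisted coproduct of $U^-$ [Lu, §1.2]. Here $u_1,u_2$ are homogeneous, of weights $\nu_1,\nu_2$, where $f_i$ has weight $h_i$. On monomials,
$$\bar\Delta(f_{i_1}\cdots f_{i_p})=\sum_{E\subset\{1,\dots,p\}}q^{\sum_{j<k,\ j\notin E,\ k\in E}h_{i_j}\cdot h_{i_k}}\;f_E\otimes f_{E^c},\tag{5}$$
where $f_E$ is the ordered subproduct indexed by $E$. The map $\bar\Delta$ is coassociative. On weight vectors, the formula for $\Delta f_i$ gives
$$u(x\otimes y)=\sum q^{\nu_2\cdot\operatorname{wt}x}\;u_1x\otimes u_2y.\tag{6}$$

For $c\in\mathbb R^{n+1}$, call $u$ **$c$-cyclic** if
$$\sum u_2\otimes u_1=\sum q^{c\cdot\nu_2}\,u_1\otimes u_2.\tag{7}$$
Adding a multiple of $\mathbf 1$ to $c$ does not change this condition.

**Proposition 5.** If $u\in U^-$ has weight $\nu$ and is $(2b+\nu)$-cyclic, then $uT_{a,b}=T_{a,b+\nu}u$ for all $l,z$.

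*Proof.* Put $N=b-a$ and $\theta=a+b-\bar m\mathbf 1$. Then $u$ is $(N+\theta+\nu)$-cyclic. For weight-graded modules $X,Y$, define the twisted rotation
$$\rho_\theta:X\otimes Y\to Y\otimes X,\qquad \rho_\theta(x\otimes y)=q^{-\theta\cdot\operatorname{wt}x}\,y\otimes x .$$

*Step 1: $u\rho_\theta=\rho_{\theta+\nu}u$ on $(X\otimes Y)[N]$.* Let $x$ and $y$ have weights $\beta$ and $N-\beta$. By (6), then (7), then (6) again,
$$\begin{aligned}\rho_{\theta+\nu}u(x\otimes y)&=q^{-\theta\cdot\beta}\sum q^{-\nu_1\cdot(\beta+\theta+\nu)}\,u_2y\otimes u_1x\\&=q^{-\theta\cdot\beta}\sum q^{\nu_2\cdot(N-\beta)}\,u_1y\otimes u_2x\;=\;u\rho_\theta(x\otimes y).\end{aligned}$$
In the middle equality, (7) is applied separately for each weight of the second tensor factor.

*Step 2: $T_\theta$ is a twisted rotation composed with intertwiners.* Let $C=V_l^z$. Make $C^*$ a $U$-module using the inverse antipode, so that $k_i\phi=\phi\circ k_i^{-1}$ and $f_i\phi=-\phi\circ f_ik_i$. The dual basis vector $\alpha^*$ has weight $-\alpha$. Define
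$$\mathrm{ev}:C\otimes C^*\to\mathbb C,\ \ v\otimes\phi\mapsto\phi(v),\qquad \mathrm{coev}:\mathbb C\to C^*\otimes C,\ \ 1\mapsto\sum_\alpha\alpha^*\otimes|\alpha\rangle .$$
Both maps preserve weight and commute with the $f_i$. For the first, $\mathrm{ev}(f_i(v\otimes\phi))=\phi(f_iv)-\phi(f_iv)=0$. For the second, $f_i\,\mathrm{coev}(1)$ corresponds to the endomorphism $-f_ik_i+f_ik_i=0$ of $C$.

By its definition, $T_\theta$ is the composition
$$V\xrightarrow{\mathrm{coev}\otimes1}C^*\otimes C\otimes V\xrightarrow{1\otimes\mathcal R}C^*\otimes(V\otimes C)\xrightarrow{\rho_\theta}(V\otimes C)\otimes C^*\xrightarrow{1\otimes\mathrm{ev}}V .$$
All four maps preserve weight, and all except $\rho_\theta$ commute with $u$. Step 1 therefore gives $uT_\theta=T_{\theta+\nu}u$ on $V[N]$. ∎

Let $f_i^{(p)}=f_i^p/([1]\cdots[p])$. By (5) and the $q$-binomial theorem,
$$\bar\Delta f_i^{(p)}=\sum_{j+k=p}q^{jk}f_i^{(j)}\otimes f_i^{(k)}.\tag{8}$$
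This tensor is symmetric. So $f_i^{(p)}$ is $(2b+ph_i)$-cyclic whenever $h_i\cdot(2b+ph_i)=0$. Writing $\pi_i$ for the transposition of coordinates $i$ and $i+1$, we obtain
$$p=b_{i+1}-b_i\in\mathbb Z_{\ge0}\quad\Longrightarrow\quad f_i^{(p)}\,T_{a,b}=T_{a,\pi_ib}\,f_i^{(p)}.\tag{9}$$

## 5. Proof of Theorem 1

The next lemma is equivalent to the product formula quoted in [K1, §2.4]. We prove it to fix the normalisation and the direction of motion.

**Lemma 6.** Put $M=K'$ and $p_i=M_{\le i}-N_{\le i}$ for $1\le i\le n$. If some $p_i<0$, then $D=0$ on $\mathcal X_N\times\mathcal X_K$. Otherwise $u=f_1^{(p_1)}\cdots f_n^{(p_n)}$ satisfies
$$D_u=q^{\chi(N-M,M)}\prod_x(\tau;\tau)_{m_x}\cdot D .$$

*Proof.* Put $\zeta=\xi'$ and
$$p_i^x=\zeta^x_{\le i}-\eta^x_{\le i}=m_x-\eta^x_{\le i}-\xi^x_{\le n+1-i}.$$
Then $\sum_xp_i^x=p_i$ and $p^x_{n+1}=0$.

Suppose $p_i^x<0$ for some $x$, with $i$ maximal, and let $j=n+1-i$. Then
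$$\eta^x_{\le i}+\xi^x_{<j}\le m_x<\eta^x_{\le i}+\xi^x_{\le j},$$
so the $j$th factor in the numerator of $d_{\mu_x}(\eta^x,\xi^x)$ vanishes. This proves the first assertion. It also proves the second for such a pair $(\eta,\xi)$, because a nonzero contribution to $\langle\zeta|u|\eta\rangle$ must apply $f_i$ exactly $p_i^x$ times at site $x$.

Now let all $p_i^x\ge0$. Just before $f_i^{(p_i)}$ acts, site $x$ holds $\eta_i^x$ particles of colour $i$ and $\zeta_{i+1}^x+p_i^x$ of colour $i+1$. So (6) and (8) give
$$\langle\zeta|u|\eta\rangle=q^{\sum_{x<y}\sum_ip_i^y(\eta_i^x-\zeta_{i+1}^x)}\prod_x\prod_{i=1}^n\left[{\zeta^x_{i+1}+p_i^x\atop p_i^x}\right].$$
For all $x,y$ we have
$$\sum_ip_i^y\eta_i^x=\chi(\eta^x,\eta^y-\zeta^y),\qquad \sum_ip_i^y\zeta_{i+1}^x=\chi(\zeta^y-\eta^y,\zeta^x).\tag{10}$$
Write $\omega_{xy}=\omega(\eta^x,\xi^y)=\chi(\eta^x,\zeta^y)$. After multiplication by $G(\zeta)G(\eta)$, the exponent of $q$ becomes
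$$\sum_{x<y}\big(\omega_{yx}-\omega_{xy}-\chi(\zeta^x,\zeta^y)-\chi(\zeta^y,\zeta^x)\big)=\chi(N-M,M)-2\sum_{x\le y}\omega_{xy}+\sum_x\big(\omega_{xx}+\chi(\zeta^x,\zeta^x)\big).$$

It remains to prove the one-site identity
$$B(\zeta)\,q^{\chi(\eta,\zeta)+\chi(\zeta,\zeta)}\prod_{i=1}^n\left[{\zeta_{i+1}+p_i\atop p_i}\right]=(\tau;\tau)_m\,d_{\tau^{-m}}(\eta,\xi),$$
where we have dropped the superscript $x$. Put $\varphi_k=(\tau^{-1};\tau^{-1})_k$. Then
$$\left[{j+k\atop k}\right]=q^{jk}\frac{\varphi_{j+k}}{\varphi_j\varphi_k},\qquad(\tau;\tau)_k=(-1)^kq^{k^2+k}\varphi_k .$$
By (10), the total power of $q$ on the left is $\sum_i\zeta_i^2+m+2\chi(\zeta,\zeta)=m^2+m$. So the left side equals
$$(\tau;\tau)_m\,\frac{\varphi_{\zeta_1}}{\varphi_m}\prod_{i=1}^n\frac{\varphi_{\zeta_{i+1}+p_i}}{\varphi_{p_i}}.$$
We have $\zeta_1=m-\xi_{\le n}$. For $j=n+1-i$ we have $\zeta_{i+1}=\xi_j$ and $\zeta_{i+1}+p_i=m-\eta_{\le i}-\xi_{<j}$. The identity $\varphi_k/\varphi_{k-g}=(\tau^{-k};\tau)_g$ now gives the right side. ∎

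*Proof of Theorem 1.* (a) We may assume that all $p_i\ge0$. The tilts are $s_i=K_{\le n+1-i}$ and $r_i=N_{\le n+1-i}$. Hence
$$a_i=N_{<i}+K_{\le n+1-i}=\tilde a'_i,\qquad b=(\bar m-p_1,\dots,\bar m-p_n,\bar m).$$
Apply (9) for $i=n,n-1,\dots,1$ in turn. At step $i$, coordinates $i$ and $i+1$ of the current vector $b$ are $\bar m-p_i$ and $\bar m$, so the required exponent is exactly $p_i$.

Thus the element $u$ of Lemma 6 satisfies $uT_{a,b}=T_{a,b+M-N}u$. Since $b+M-N=a+M=\tilde b'$, Lemmas 4 and 6 give (a).

(b) Apply (a) with $\xi$ the empty configuration. Then $s=0$, $D(\cdot,\xi)=1$, and $Q_r$ is the $1\times1$ matrix $Z_N$. This proves the claim for $P_0$. Taking $\eta$ empty proves it for $Q_0$.

(c) The term $\alpha=\Omega$ shows that $Z_N,Z_K\ge1$, so both chains are well defined by (b). Each step increases $\mathbf 1\cdot J$, or $\mathbf 1\cdot\tilde J$, by $l$. This cancels the normalising factor, so the one-step duality relation is exactly (a). Iterating gives the result. ∎

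## 6. Proof of Theorem 2

For a word $\mathbf i=i_1\cdots i_p$, let $\kappa_u(\mathbf i)$ be the coefficient of $f_{i_1}\otimes\dots\otimes f_{i_p}$ in the iterated twisted coproduct of $u$. Coassociativity gives
$$\kappa_u(\mathbf{ij})=\sum\kappa_{u_1}(\mathbf i)\,\kappa_{u_2}(\mathbf j).\tag{11}$$

We use the nondegeneracy of the standard pairing on $U^-$, in the form: *if all $\kappa_u(\mathbf i)$ vanish, then $u=0$.* This holds for transcendental $q$ [Lu, Lemma 1.2.15, Theorem 33.1.3]. On the subalgebra generated by $f_1,\dots,f_n$, it holds whenever $q$ is not a root of unity [J, Corollary 8.30]. This is the only use of the assumption on $q$.

Put $c=2b+\nu$. We first show that $uv_b$ is singular if and only if
$$\kappa_u(i\,\mathbf j)=q^{c\cdot h_i}\,\kappa_u(\mathbf j\,i)\quad\text{for all letters $i$ and words $\mathbf j$}.\tag{12}$$

Let $f_i\otimes\partial_i^{\rm L}u$ and $\partial_i^{\rm R}u\otimes f_i$ be the components of $\bar\Delta u$ of these two forms. By (5), both operators act on a monomial by deleting one letter $f_i$ in all possible ways. The coefficient is $q^{h_i\cdot\nu_-}$ for $\partial_i^{\rm L}$ and $q^{h_i\cdot\nu_+}$ for $\partial_i^{\rm R}$. Here $\nu_-$ and $\nu_+$ are the weights to the left and right of the deleted letter.

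Commuting $(q-q^{-1})e_i$ through a monomial applied to $v_b$ produces the same deletions, with coefficient
$$q^{-h_i\cdot(b+\nu_+)-1}-q^{h_i\cdot(b+\nu_+)+1}.$$
Since $\nu_+=\nu-h_i-\nu_-$, we obtain
$$(q-q^{-1})\,e_iuv_b=q^{1-h_i\cdot(b+\nu)}\big(\partial_i^{\rm L}u-q^{c\cdot h_i}\partial_i^{\rm R}u\big)v_b .$$
A Verma module is free over $U^-$. Hence $uv_b$ is singular if and only if $\partial_i^{\rm L}u=q^{c\cdot h_i}\partial_i^{\rm R}u$ for all $i$. By (11) and nondegeneracy, this is (12).

**Proof of (a).** Iterating (12) gives $\kappa_u(\mathbf{ji})=q^{c\cdot\operatorname{wt}\mathbf j}\kappa_u(\mathbf{ij})$ for all words $\mathbf i,\mathbf j$. By (11) and nondegeneracy in each tensor factor, $u$ is $c$-cyclic. Since $\tilde a'=a$, we have $\tilde b'=a+K'=b+\nu$. Proposition 5 and Lemma 4 finish the proof.

**Proof of (b).** Put $\theta=a+b-\bar m\mathbf 1$ and $\tilde\theta=\tilde a'+\tilde b'-\bar m\mathbf 1$. By Lemma 4, $uT_\theta=T_{\tilde\theta}u$ on $V[N]$.

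Take $l=m_1$ and $z=w_1$, and write $V=V_{m_1}^{w_1}\otimes Y$. The first factor of $\mathcal R$ is the identity. Therefore $T_\theta=\rho_\theta^{-1}\mathcal R_1$, where $\mathcal R_1:V_{m_1}^{w_1}\otimes Y\to Y\otimes V_{m_1}^{w_1}$ is the product of the remaining factors. By hypothesis, $\mathcal R_1$ is an invertible intertwiner. Hence
$$\rho_{\tilde\theta}\,u=u\,\rho_\theta\quad\text{on }V[N].\tag{13}$$

Let $\mathbf i=i_1\cdots i_p$ contain each letter $i$ exactly $p_i$ times. Choose sites $x_1<\dots<x_p$ and $\eta\in\mathcal X_N$ such that $\eta^{x_k}$ contains colour $i_k+1$. Obtain $\zeta$ from $\eta$ by adding $h_{i_k}$ at site $x_k$, for each $k$. In $\langle\zeta|u|\eta\rangle$, each of these $p$ sites must receive exactly one of the $p$ generators. So (6) gives
$$\langle\zeta|u|\eta\rangle=\kappa_u(\mathbf i)\prod_{k=1}^p\langle\zeta^{x_k}|f_{i_k}|\eta^{x_k}\rangle\;q^{h_{i_k}\cdot\sum_{y<x_k}\eta^y}.\tag{14}$$
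The product over $k$ is nonzero. The same formula holds for the rotated order of sites $2,\dots,L,1$. We apply (13) to $|\eta\rangle$ and compare the coefficients of $|\zeta^2,\dots,\zeta^L,\zeta^1\rangle$, for two choices of sites.

First choose $\mathbf i$ with $\kappa_u(\mathbf i)\ne0$, use the sites $2,\dots,p+1$, and take $\eta^1=m_1\epsilon_j$. The size conditions allow this for every $j$. By (14) we get $q^{-\tilde\theta\cdot\eta^1}=q^{-(\theta+\nu)\cdot\eta^1}$. Thus $\tilde\theta=\theta+\nu$, which is equivalent to $\tilde a'=a$.

Next place an arbitrary word $i\,\mathbf j$ with the given letters at the sites $1,\dots,p$. After cancelling common nonzero factors, we get
$$q^{-\tilde\theta\cdot(\eta^1+h_i)+(\nu-h_i)\cdot\eta^1}\,\kappa_u(i\,\mathbf j)=q^{-\theta\cdot\eta^1+h_i\cdot(N-\eta^1)}\,\kappa_u(\mathbf j\,i).$$
Since $\tilde\theta=\theta+\nu$ and $\tilde\theta+N=c-\bar m\mathbf 1$, this is (12). For words with other letter counts, both sides of (12) vanish. So $uv_b$ is singular. ∎

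## 7. Proof of Theorem 3

### Necessity

By (R4), at $z=\infty$ the quantity $\sum_jj\alpha_j$ cannot increase as the carrier passes a site. On the ring it returns to its initial value. So every step of the fusion leaves its colour unchanged, and site $x$ contributes the weight $\prod_j\tau^{\alpha_j\eta^x_{<j}}$. The same argument applies at $z=0$, with the monotonicity reversed. On $\mathcal X_N$ we obtain
$$P_s\big|_{z=\infty}=\sum_{\alpha\in\mathcal B_l}\tau^{a\cdot\alpha}\,\mathrm{Id},\qquad P_s\big|_{z=0}=\tau^{-l\bar m}\sum_{\alpha\in\mathcal B_l}\tau^{b\cdot\alpha}\,\mathrm{Id}.$$
The same formulas hold for $Q_r$, with $\tilde a$ and $\tilde b$.

A nonzero ring duality forces these scalars to agree for every $l$. Since
$$\sum_{l\ge0}y^l\sum_{\alpha\in\mathcal B_l}\tau^{a\cdot\alpha}=\prod_i(1-y\tau^{a_i})^{-1},$$
the vector $\tilde a$ is a permutation of $a$. Likewise $\tilde b$ is a permutation of $b$.

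### Sufficiency

By the Yang–Baxter equation and weight conservation, the operators $T_{a,b}(l,z)$ commute as $l$ and $z$ vary. Let $\Sigma(a,b)$ be their set of joint eigenvalues. It is nonempty whenever $b-a\in\mathcal B_{\bar m}$.

**Lemma 7.** $\Sigma(\pi_ia,\pi_ib)=\Sigma(a,b)$ for $1\le i\le n$. Thus $\Sigma(a,b)$ depends only on the multiset of intervals $[a_j,b_j]$.

*Proof.* By linear independence of characters, it suffices to show that every finite product of transfer matrices has the same trace in both cases.

Let $Y$ be the tensor product of the carrier modules in such a product. Stacking the rows gives an intertwiner $\Psi:Y\otimes V\to V\otimes Y$. With $N=b-a$ and $\theta=a+b-\bar m\mathbf 1$, the trace is
$$\sum_\gamma q^{\theta\cdot\gamma}\,t(\gamma,N),\qquad t(\gamma,N)=\sum_{y,v}\langle v,y|\Psi|y,v\rangle .$$
Here $y$ and $v$ run over any bases of $Y[\gamma]$ and $V[N]$. It is enough to prove $t(\pi_i\gamma,\pi_iN)=t(\gamma,N)$.

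Decompose $Y$ and $V$ into weight-graded irreducible modules for the Hopf subalgebra generated by $e_i,f_i,k_i^{\pm1}$. Only the diagonal blocks of $\Psi$ contribute to $t$, and each is an intertwiner for this subalgebra. So we may assume that $Y$ and $V$ are irreducible $U_q(\mathfrak{sl}_2)$-modules. Then $\pi_i$ reverses each string of weights.

Put $E=e_ik_i^{-1/2}$ and $F=k_i^{1/2}f_i$. For $X=E$ or $X=F$,
$$\Delta X=X\otimes k_i^{1/2}+k_i^{-1/2}\otimes X .$$
The irreducible module of dimension $d$ has a weight basis in which $F=E^{\mathsf T}$, with nonzero entries $\sqrt{[j][d-j]}$ for $1\le j<d$. Declare this basis orthonormal, and let $\Theta$ reverse it. Then $\Theta E\Theta=F$ and $\Theta k_i\Theta=k_i^{-1}$.

The product $Y\otimes V$ is an orthogonal, multiplicity-free sum of irreducibles $I$. Choose real isometric intertwiners $\iota_I:I\to Y\otimes V$. The displayed coproduct shows that
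$$\tilde\iota_I=\mathrm{flip}\circ(\Theta\otimes\Theta)\circ\iota_I\circ\Theta$$
is an isometric intertwiner $I\to V\otimes Y$. By Schur's lemma, $\Psi=\sum_I\psi_I\,\tilde\iota_I\iota_I^{\mathsf T}$ for some scalars $\psi_I$.

Let $c_I(y,v)$ be the coefficient of $y\otimes v$ in the image under $\iota_I$ of the basis vector of matching weight, or $0$ if there is none. Then
$$\langle v,y|\Psi|y,v\rangle=\sum_I\psi_I\,c_I(y,v)\,c_I(\Theta y,\Theta v).$$
This is invariant under $(y,v)\mapsto(\Theta y,\Theta v)$, as required. ∎

Say that two intervals $[a_1,b_1]$ and $[a_2,b_2]$ *cross* if
$$a_1<a_2\le b_1<b_2\quad\text{and}\quad a_2-a_1\in\mathbb Z .$$
*Uncrossing* replaces them by $[a_1,b_2]$ and $[a_2,b_1]$. The lengths remain nonnegative integers with total $\bar m$.

*Uncrossing can only shrink $\Sigma$.* By Lemma 7 we may put the two intervals in positions 1 and 2. Let $p=b_2-b_1$ and $g=a_2-a_1$, which are positive integers. By (9), the map $f_1^{(p)}:V[N]\to V[N+ph_1]$ intertwines $T_{a,b}$ with $T_{a,\pi_1b}$.

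The operator $k_1$ acts by $q^{p-g}$ on the source and by $q^{-p-g}$ on the target. Every $\mathfrak{sl}_2$-string containing the weight $-p-g$ also contains $p-g$. So the map is surjective, and $\Sigma(a,\pi_1b)\subset\Sigma(a,b)$.

*Repeated uncrossing ends at a system determined by the endpoints.* Each step increases the sum of the squared lengths, so the process stops at a system with no crossings. To see that this system is unique, work in one class modulo $\mathbb Z$. Let $b_*$ be the smallest right endpoint, and let $a_*$ be the largest left endpoint with $a_*\le b_*$.

If $[a_*,b_*]$ were absent, the system would contain $[a_1,b_*]$ and $[a_*,b_2]$ with $a_1<a_*\le b_*<b_2$. These intervals cross. So $[a_*,b_*]$ is present, and we remove it and induct.

Now suppose that $\tilde a$ and $\tilde b$ are permutations of $a$ and $b$. Then $(a,b)$ and $(\tilde a',\tilde b')$ uncross to the same system, so they share a joint eigenvalue. For this eigenvalue, choose a joint left eigenvector $\ell$ of the $T_{a,b}$ and a joint right eigenvector $v$ of the $T_{\tilde a',\tilde b'}$.

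The map $A=v\ell$ is nonzero and satisfies $AT_{a,b}=T_{\tilde a',\tilde b'}A$. By Lemma 4, $D_A$ is a nonzero ring duality. Its real or imaginary part gives a real one. ∎

## 8. Degenerations and open boundaries

### 8.1 Particle systems on the ring

In each process below, $J_t$ counts, by colour, the net number of crossings from $L$ to $1$. The dual $\xi_t$ is the mirror process, and $\tilde J_t$ counts its net crossings from $1$ to $L$.

**Corollary 8.** The identity
$$\mathbb E_\eta\big[\tau^{\omega(J_t,K)}D(\eta_t,\xi)\big]=\mathbb E_\xi\big[\tau^{\omega(N,\tilde J_t)}D(\eta,\xi_t)\big]$$
holds on a ring with $L\ge3$ sites for the following processes.

(i) *Multi-species ASEP.* Colours $(i,j)$ at sites $(x,x+1)$ swap at rate $1$ if $i<j$, and at rate $\tau$ if $i>j$. In (1), take $\mu_x=\tau^{-1}$.

(ii) *Multi-species $q$-Hahn process*, with $0<\tau<1$ and $0\le\mu_x<\lambda<1$. Occupation vectors lie in $\mathbb Z_{\ge0}^n$. In parallel, each site $x$, holding $\beta$, sends $\gamma\le\beta$ to $x+1$ with probability
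$$\Phi(\gamma|\beta)=\tau^{\sum_{i<j\le n}(\beta_i-\gamma_i)\gamma_j}\Big(\frac{\mu_x}{\lambda}\Big)^{|\gamma|}\frac{(\lambda;\tau)_{|\gamma|}(\mu_x/\lambda;\tau)_{|\beta|-|\gamma|}}{(\mu_x;\tau)_{|\beta|}}\prod_{i=1}^n\frac{(\tau;\tau)_{\beta_i}}{(\tau;\tau)_{\gamma_i}(\tau;\tau)_{\beta_i-\gamma_i}},$$
where $|\beta|=\beta_{\le n}$.

(iii) *Multi-species $q$-Boson process*, with $0<\tau<1$. Colour $i$ jumps from $x$ to $x+1$ at rate $\tau^{\eta^x_{<i}}(1-\tau^{\eta_i^x})$. In (1), take $\mu_x=0$.

Neither $\omega$ nor (1) involves the number of holes, so (ii) and (iii) make sense.

*Proof.* (i) Take $l=m_x=w_x=1$ and $\varepsilon=(1-z)/(\tau-z)$. By [K1, §3.1.1], a carrier of colour $i$ passes a site of colour $j$ with weight $\varepsilon$ if $i<j$, and with weight $\tau\varepsilon$ if $i>j$. Otherwise the carrier and the site exchange colours.

At $\varepsilon=0$ the row is an invertible tilted rotation. A single passing vertex at $x$ has the effect of swapping sites $x-1$ and $x$ before rotating. Relative to the tilted rotation, this swap has an extra weight only for $x=1$, namely $\tau^{s\cdot(\eta^L-\eta^1)}$. Therefore
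$$P_s(z)P_s(1)^{-1}=1+\varepsilon\mathcal L_s+O(\varepsilon^2),$$
where $\mathcal L_s$ is the current-tilted ASEP generator. The mirror statement holds for $Q_r$, with generator $\tilde{\mathcal L}_r$. Theorem 1(a) and the commutativity of the transfer matrices give $\mathcal L_sD=D\tilde{\mathcal L}_r^{\mathsf T}$. Exponentiating proves (i).

(ii) For $l\le m_x$ and $z/w_x=q^{l-m_x}$, the weight $S_{\alpha\beta}^{\gamma\delta}$ equals $\mathbf 1_{\alpha+\beta=\gamma+\delta}\,\Phi(\gamma|\beta)$, with $\lambda=\tau^{-l}$ and $\mu_x=\tau^{-m_x}$ [KMMO].

Fix the numbers of particles of colours $1,\dots,n$. The one-step identity is an identity of rational functions of $\lambda,\mu_1,\dots,\mu_L$. Theorem 1(a) proves it for all sufficiently large $l$ and all $m_x\ge l$. These points are Zariski dense, so it holds identically.

(iii) In (ii), put $\mu_x=\varepsilon$. Up to $O(\varepsilon^2)$, the kernel is the identity plus $\varepsilon(1-\lambda)/(\lambda(1-\tau))$ times the $q$-Boson generator. Compare first-order terms and exponentiate. ∎

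### 8.2 Open boundaries

Assume that the vertex weights are nonnegative, and let $\varpi$ be any probability law on $\mathcal B_l$.

In the chain $\eta_t$, an independent carrier with law $\varpi$ enters at site $1$ at each step, and the outgoing carrier is discarded. In the dual chain $\xi_t$, an empty carrier enters at site $L$, and a carrier $\gamma_t$ leaves at site $1$. Put $K_t=\sum_x\xi_t^x$ and
$$g(K,\gamma)=\sum_\alpha\varpi(\alpha)\,\tau^{-\omega(\alpha,K)}\,d_{\tau^{-l}}(\alpha,\gamma).$$

Unlike the ring case, this case follows quickly from Kuan's row identity, once his function is normalised as in (1).

**Proposition 9.** For every $\varpi$ and every $t$,
$$\mathbb E_\eta\big[D(\eta_t,\xi)\big]=\mathbb E_\xi\Big[D(\eta,\xi_t)\prod_{k=1}^tg(K_{k-1},\gamma_k)\Big].$$
If $q>1$, then $0\le g\le1$, so this is a Markov duality with a killed dual chain. If $\varpi$ is concentrated at $\Omega$, then $g=1$.

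*Proof.* Apply Lemma 6 to $L+1$ sites, one of which is the carrier. Its constant does not depend on the order of the sites. So (3), (4) and $u\mathcal R=\mathcal Ru$ give Kuan's row identity
$$\sum_{\zeta,\gamma}W(\alpha,\eta;\zeta,\gamma)\,D\big((\zeta,\gamma),(\xi,\Omega)\big)=\sum_{\sigma,\gamma}\widetilde W(\Omega,\xi;\sigma,\gamma)\,D\big((\alpha,\eta),(\gamma,\sigma)\big).$$
By (1), the value of $D$ on the left is $D(\zeta,\xi)$. By (1) and particle conservation, the value on the right is
$$\tau^{-\omega(\alpha,K_0)}\,d_{\tau^{-l}}(\alpha,\gamma)\,D(\eta,\sigma).$$
Averaging over $\alpha$ and iterating proves the identity.

By the first part of the proof of Lemma 6, a nonzero value of $d_{\tau^{-l}}$ is a product of ratios $(1-\tau^{-j})/(1-\tau^{-k})$ with $0<j\le k$. For $\tau>1$ these ratios lie in $(0,1]$, so $0\le g\le1$. Finally, $d_\mu(\Omega,\gamma)=1$ and $\omega(\Omega,K)=0$, which gives the last assertion. ∎
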